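\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf{Theorem}}[section]
\newtheorem{lem}{\bf{Lemma}}[section]
\newtheorem{prop}{\bf{Proposition}}[section]
\newtheorem{defn}{\bf{Definition}}[section]
\newtheorem{remark}{\bf{Remark}}[section]
\newcommand{\T}{{\cal T}}
\newcommand{\lin}{{\rm lin}}
\newcommand{\av}{{\rm av}}
\newcommand{\fin}{\hfill $\diamond$}

\begin{document}
\allowdisplaybreaks

\title{On Signaling through Silence in Remote Estimation of Vector Gauss--Markov Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sensor observes a Gauss--Markov source and pays a fixed price whenever it reports to a remote receiver, which incurs a quadratic estimation cost. For scalar and isotropic sources, a symmetric scheduler and a linear receiver that ignores the information in silence are known to be jointly optimal. We show that this fails in every dimension $n\geq 2$, on an open set of time-invariant models, for the average, discounted and finite-horizon criteria. The counterexample extends to partially observed LQG control, where it contradicts a published global optimality theorem. We also show that the loss is bounded: for every Gauss--Markov source, one explicit symmetric scheduler with the linear receiver costs at most twice the unrestricted optimum.
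\end{abstract}

\section{Introduction}

We study the joint design of a transmission schedule and a remote estimator. The source takes values in $\mathbb{R}^n$ and evolves as
\begin{equation}\label{source}
x_{t+1}=Ax_t+w_t,\qquad t\geq 1,
\end{equation}
where $x_1\sim{\cal N}(0,\Sigma)$ and the $w_t\sim{\cal N}(0,W)$ are independent. We write $x_{[1,t]}=(x_1,\dots,x_t)$, and $w$ denotes a generic ${\cal N}(0,W)$ vector.

A {\bf scheduler} at the sensor chooses $\delta_t\in\{0,1\}$ as a measurable function of $x_{[1,t]}$. The channel output is $z_t=x_t$ if $\delta_t=1$, and a blank symbol if $\delta_t=0$. A {\bf receiver} produces an estimate $\hat x_t$ as a measurable function of $z_{[1,t]}$. A {\em policy} consists of a scheduler and a receiver. Given a price $c>0$ and a positive semidefinite matrix $Q$, the cost at time $t$ is
\[
C_t=q(x_t-\hat x_t)+c\,\delta_t,\qquad q(e)=e'Qe .
\]
We consider the finite-horizon, discounted ($0<\beta<1$) and average criteria
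\[
J_T=E\Big[\sum_{t=1}^T C_t\Big],\qquad
J_\beta=E\Big[\sum_{t\geq1}\beta^{t-1}C_t\Big],\qquad
J_\av=\limsup_{T\to\infty}\frac{J_T}{T}.
\]
Their infima over all policies are $J^*_T$, $J^*_\beta$ and $J^*_\av$.

\begin{defn}
The {\em linear receiver} outputs $\bar x_t=x_t$ if $\delta_t=1$ and $\bar x_t=A\bar x_{t-1}$ if $\delta_t=0$, with $\bar x_0=0$. The infima of the three criteria over all schedulers, with this receiver, are $J^\lin_T$, $J^\lin_\beta$ and $J^\lin_\av$. \fin
\end{defn}

The prediction error $e_t=x_t-A\bar x_{t-1}$ satisfies
\begin{equation}\label{error}
e_1=x_1,\qquad e_{t+1}=(1-\delta_t)Ae_t+w_t ,
\end{equation}
and with the linear receiver $C_t=(1-\delta_t)q(e_t)+c\,\delta_t$.

Call a scheduler {\em symmetric} if its decisions since the last transmission are unchanged when all the errors since that transmission change sign. Under such a scheduler $e_t$ has conditional mean zero during silence, so the linear receiver is a best response. Hence no symmetric scheduler, with any receiver, does better than $J^\lin$. An asymmetric scheduler can use silence to tell the receiver on which side of the prediction the state lies. The question is whether this ever pays, that is, whether $J^*=J^\lin$ for every Gauss--Markov source.

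\subsection{Relevant literature}

Xu and Hespanha \cite{XuHespanha} fixed the linear receiver and obtained the best scheduler by dynamic programming. With the same receiver, Cogill, Lall and Hespanha \cite{Cogill} gave a quadratic threshold rule that, for stable sources, is within a factor of six of the best scheduler. Andr\'en et al. \cite{Andren} found numerically, in continuous time, that the optimal no-transmission region need not be convex.

The joint design is a team problem with a non-classical information structure \cite{Wit68}. Lipsa and Martins \cite{LipsaMartins} solved it for scalar sources, building on the majorization method of Hajek, Mitzel and Yang \cite{Hajek}. Nayyar, Ba\c{s}ar, Teneketzis and Veeravalli \cite{NBTV} treated isotropic vector sources, and Chakravorty and Mahajan \cite{CM} treated scalar infinite-horizon problems. In each of these cases the linear receiver is optimal. Molin and Hirche \cite{MolinHirche} described general receivers by offsets from the linear one, and observed that offsets can help when the noise is bimodal. Park and Martins \cite{ParkMartins} studied person-by-person optimal solutions for vector sources. These works left the general Gaussian case open.

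Soleymani, Baras and Hirche \cite{SBH} showed that the symmetric solution is an equilibrium in event-triggered LQG control. Soleymani, Baras, Hirche and Johansson \cite{SBHJ} then asserted that it is globally optimal for multidimensional Gauss--Markov processes. Theorem \ref{thmLQG} below shows that this assertion does not hold in that generality. The equilibrium property is not affected.

Our formulation resembles that of real-time coding, in the form given by Y\"uksel \cite{Yuksel}, who built on \cite{WalrandVaraiya} and \cite{BMT}. There the encoder's filter is treated as a fully observed source, the action is a quantizer selected from common information, and the state is the receiver's belief about the filter. Scheduling is not considered in \cite{Yuksel}. In our problem the quantizer is the set on which the sensor stays silent, a viewpoint also taken in \cite{LipsaMartins} and \cite{NBTV}. Those papers show that the receiver's belief can be kept symmetric and unimodal. We construct a source for which the best symmetric actions lead to a belief on which an off-center action does better.

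\subsection{Contributions of the paper}

\begin{itemize}
\item We prove that $J^*<J^\lin$ on a nonempty open set of time-invariant models, in every dimension $n\geq2$ and for each of the three criteria.
\item We prove that $J^\lin\leq 2J^*$ for every model. One explicit scheduler meets this bound for all criteria at once. No stability is assumed, and the comparison is with the unrestricted optimum.
\item We transfer the counterexample to partially observed LQG control, with or without a unit transmission delay.
\end{itemize}

Section II states the main results. Section III constructs the counterexample, and Section IV applies it to control. Section V concludes, and the longer proofs are in the Appendix.

\section{Jointly Optimal Scheduling and Estimation}

\subsection{Revisiting the scalar and isotropic cases}

We recall the known result for comparison. It is not used in our proofs.

\begin{thm}[Lipsa--Martins \cite{LipsaMartins}, Nayyar et al. \cite{NBTV}]\label{thmKnown}
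Suppose that $A$ is a scalar multiple of an orthogonal matrix and that $\Sigma$, $W$ and $Q$ are multiples of the identity, as is always the case for $n=1$. Then $J_T^*=J_T^\lin$ for every $T$. \fin
\end{thm}

\subsection{General vector sources}

Our first result shows that Theorem \ref{thmKnown} does not extend to general sources in any higher dimension.

\begin{thm}\label{thmMain}
Let $n\geq2$ and $\beta\in(0,1]$. There is a nonempty open set of parameters $(A,W,Q,c)$, with $W$ and $Q$ positive definite, on which the following holds for every initial covariance $\Sigma$.

i) If $\beta<1$, then $J^*_\beta<J^\lin_\beta$.

ii) If $\beta=1$, then $J^*_\av<J^\lin_\av$ and $\liminf_{T\to\infty}(J^\lin_T-J^*_T)/T>0$.

In particular, no policy with a symmetric scheduler is optimal. \fin
\end{thm}

A change of coordinates makes $Q$ the identity, so the conclusion applies to the ordinary mean-square error.

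The second result limits what signaling can gain. Let $s$ be the time of the last transmission, with $s=0$ if there has been none. The {\em accumulating scheduler} transmits at the first $t>s$ for which
\begin{equation}\label{accumulate}
\sum_{j=s+1}^{t}q(e_j)\geq c .
\end{equation}

\begin{thm}\label{thmTwo}
For every model (\ref{source}), the accumulating scheduler with the linear receiver satisfies $J_T\leq2J^*_T$ for all $T$, $J_\beta\leq2J^*_\beta$ for all $\beta<1$, and $J_\av\leq 2J^*_\av$. The same holds when $A$, $W$ and $Q$ vary with time. \fin
\end{thm}

\begin{remark}
Rule (\ref{accumulate}) is the break-even rule of online algorithms, used for delayed acknowledgments by Dooly, Goldman and Scott \cite{DGS}. Their comparison is pathwise. Here a receiver with older information, or with an offset, may be more accurate on a given path, so we compare distributions instead. \fin
\end{remark}

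We will use Anderson's inequality \cite{Anderson} in the following form (see \cite{Bogachev} for degenerate covariances). If $Z$ is a centered Gaussian vector and $K=-K$ is a convex Borel set, then
\begin{equation}\label{anderson}
\Pr(Z+b\in K)\leq\Pr(Z\in K)\qquad\text{for every vector } b .
\end{equation}

\section{A Counterexample with Signaling}

\subsection{Silent sets as actions}

A {\em cycle} starts just after a transmission and ends with the next one. During a cycle the only new common information is the elapsed time $j$, which we call the {\em age}. Until the cycle ends, the error at age $j$ is distributed as the chain
\[
\xi_1\sim{\cal N}(0,W),\qquad \xi_{j+1}=A\xi_j+w_j .
\]
Let the action at age $j$ be a pair $(S_j,b_j)$. The sensor is silent if $\xi_j\in S_j$, and in that case the receiver adds the offset $b_j$ to the linear estimate. The cycle has length $\tau=\min\{j:\xi_j\notin S_j\}$. The receiver's unnormalized belief $\Xi_j=\Pr(\xi_j\in\cdot\,,\ \tau\geq j)$ evolves deterministically:
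\[
\Xi_{j+1}=\int_{S_j}{\cal N}(Ae,W)\,\Xi_j(de).
\]
Fix $\beta\in(0,1]$ and measure costs against a baseline of one per step. The reward of a cycle is then
\begin{equation}\label{reward}
\sum_{j\geq1}\beta^{j-1}\int_{S_j}\big(1-q(e-b_j)\big)\,\Xi_j(de)
=E\Big[\sum_{j<\tau}\beta^{j-1}\big(1-q(\xi_j-b_j)\big)\Big].
\end{equation}

To optimize the silent sets for given offsets, define
\[
Pf(e)=E[f(Ae+w)],\qquad \T_bf(e)=\big(1-q(e-b)+\beta Pf(e)\big)_+ ,\qquad \T=\T_0 .
\]
The functions $G_j=\T^j0$ increase to a limit $G$. This is the value function when all offsets are zero. We compare it with
\[
G^{N,b}=\T^{N-1}\T_b\,0 .
\]
The {\em $(N,b)$-cycle} uses the offsets $b_j=0$ for $j<N$ and $b_N=b$, and the silent sets $S_j=\{\T^{N-j}\T_b0>0\}$ for $j\leq N$ and $S_{N+1}=\emptyset$. By backward induction, its reward (\ref{reward}) equals $E[G^{N,b}(w)]$. Put
\[
\Delta=E[G^{N,b}(w)]-E[G(w)],\qquad c_0=1+\beta E[G(w)],\qquad
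\rho=\Pr\big(q(Aw_1+w_2)\leq4\big).
\]
In this section $W$ and $Q$ may be singular.

\begin{lem}\label{lemG}
The condition $\rho<1/3$ defines a relatively open set of triples $(A,W,Q)$ with $W$ and $Q$ positive semidefinite. On this set, $G=\T G$, $0\leq G\leq3\cdot1_{\{q\leq4\}}$, and
\begin{equation}\label{tail}
0\leq G(e)-G_j(e)\leq3\Pr\big(q(\xi_i)\leq4\text{ for }1\leq i\leq j+1\ \big|\ \xi_1=e\big).
\end{equation}
For fixed $(N,b)$, both $\Delta$ and $c_0$ are continuous on this set. \fin
\end{lem}

\begin{prop}\label{propCompare}
Suppose that $\rho<1/3$, $\Delta>0$ and $c=c_0$.

i) If $\beta<1$, then $J^*_\beta\leq J^\lin_\beta-\frac23\beta^3\Delta$.

ii) If $\beta=1$, then $J^\lin_T\geq T-3$ for all $T$, while a single policy has $J_T\leq\big(1-\frac{\Delta}{N+1}\big)T+O(1)$. \fin
\end{prop}

It remains to find a source with $\Delta>0$.

\subsection{A two-dimensional source}

Set
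\begin{equation}\label{constants}
\epsilon=\beta^2/100,\qquad\kappa=1-\epsilon,\qquad a=4\epsilon ,
\end{equation}
and, for positive numbers $m$ and $\sigma$, let
\begin{equation}\label{example}
A=\begin{bmatrix}0&1\\ \sigma m&-\sigma m\kappa\end{bmatrix},\qquad
W=\begin{bmatrix}0&0\\0&\sigma^2\end{bmatrix},\qquad
Q=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad
b=\begin{bmatrix}\sigma ma\\0\end{bmatrix}.
\end{equation}

\begin{prop}\label{propExample}
For every $\beta\in(0,1]$ there are $N$, $m$ and $\sigma$ such that (\ref{example}) has $\rho<1/3$ and $\Delta>0$. \fin
\end{prop}

The proof is in the Appendix, and we describe the mechanism here. Write the error as $(\ell,y)$. Silence costs $\ell^2$ now and $y^2$ at the next step. When $\sigma$ is large, a profitable step after those two is unlikely. The best silent set for the linear receiver is therefore close to
\begin{equation}\label{setS}
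S=\{(\ell,y):\ \ell^2<1+\beta k(y)\},\qquad k(y)=(1-y^2)_+ .
\end{equation}
This set is the union of a strip and an ellipse, with reentrant corners at $(\pm1,\pm1)$.

The unlikely further step is possible only for errors near the line $\ell=\kappa y$. The offset $b$ moves that line to $\ell=\kappa y+a$. The central line leaves $S$ at $\ell=\pm1$, just outside the ellipse. The shifted line still leaves at $\ell=-1$ on one side, but on the other side it enters the ellipse and continues past $\ell=1$. This gains an amount of order $\epsilon$, while the accompanying loss is of order $\epsilon^2$. The earlier steps of the cycle spread the receiver's belief almost evenly over the relevant values of $\ell$.

\textbf{Proof of Theorem \ref{thmMain}.}
Take the source of Proposition \ref{propExample}, and pad $A$, $W$, $Q$ and $b$ with zeros if $n>2$. Changing the price from $c_0$ to $c$ changes the cost of any policy by at most $|c-c_0|$ per step. By Proposition \ref{propCompare}, the conclusions of the theorem therefore hold whenever $\rho<1/3$, $\Delta>0$ and
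\[
|c-c_0|<\frac{\beta^3(1-\beta)\Delta}{3}\quad(\text{if }\beta<1),\qquad
|c-c_0|<\frac{\Delta}{2(N+1)}\quad(\text{if }\beta=1).
\]
By Lemma \ref{lemG}, these conditions define a nonempty relatively open set of parameters. Positive definite matrices are open and dense among the positive semidefinite ones. Hence the part of this set where $W$ and $Q$ are positive definite is nonempty and open. \fin

\begin{remark}
The matrix $A$ in (\ref{example}) is unstable, but instability is not needed in higher dimensions. Within a cycle, the first coordinate of $\xi_j$ is $\sum_{i=1}^{j-1}g_i\eta_{j-i}$, where the $\eta_i$ are independent standard normal variables and $g_1=\sigma$. Take as the state the shift register $(\eta_j,\dots,\eta_{j-N})$, let $q$ be the square of the linear form $\sum_{i=1}^Ng_i\eta_{j-i}$, and choose $b$ so that this form takes the value $\sigma ma$ at $b$. The costs and the sensor's information are unchanged up to age $N+1$. So are $\rho$, $E[G^{N,b}(w)]$, $E[G_N(w)]$ and the bound (\ref{truncate}) in the Appendix, and thus $\Delta>0$ again. This source is nilpotent, so for all large $n$ the open set in Theorem \ref{thmMain} may be chosen to contain only stable sources. \fin
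\end{remark}

\subsection{Discussion: Connections with team decision theory}

For $c=c_0$, the proof of Proposition \ref{propCompare} shows that the best scheduler for the linear receiver transmits when $G(e_t)=0$. Since $G$ is even, this scheduler is symmetric, and the linear receiver is in turn a best response to it. The pair is thus person-by-person optimal in our example. The improvement requires both agents to deviate together.

On the line, the best symmetric silent sets are intervals, and restriction to an interval preserves the unimodality of a symmetric belief. In the plane, the best symmetric silent set can be nonconvex. Its longest chord in a given direction then need not pass through the origin, and this is what the counterexample exploits.

\section{Application to Partially Observed Linear Quadratic Gaussian (LQG) Control}

Consider the plant and observations
\[
x_{t+1}=Ax_t+u_t+\nu_t,\qquad o_t=x_t+r_t ,
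\]
where $x_1$, $\{\nu_t\}$ and $\{r_t\}$ are independent, centered and Gaussian, and the two noise sequences are i.i.d. The sensor runs a Kalman filter, $\check x_t=E[x_t\,|\,o_{[1,t]},u_{[1,t-1]}]$. If $\delta_t=1$, then $\check x_t$ reaches the controller at time $t+D$, where $D\in\{0,1\}$. The cost is
\begin{equation}\label{lqgcost}
E\Big[\sum_{t=1}^T\big(x_t'Mx_t+u_t'Ru_t+c\,\delta_t\big)+x_{T+1}'Hx_{T+1}\Big].
\end{equation}
The {\em standard controller} applies the optimal state-feedback gain to the last received estimate, propagated through the model. It makes no use of silence. This is the controller in the solution of \cite{SBHJ}, where $D=1$.

\begin{thm}\label{thmLQG}
For every $n\geq2$ and $D\in\{0,1\}$, there is a model of this form, with positive definite weights and covariances, and a constant $\gamma>0$ such that the following holds for all large $T$. With any scheduler, the standard controller has a cost (\ref{lqgcost}) at least $\gamma T$ above the optimum. \fin
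\end{thm}

\textbf{Proof.}
As in \cite[Section IV]{Yuksel}, we treat the output of the Kalman filter as the source. Choose $(A,W,Q,c)$ from Theorem \ref{thmMain} ii) with $A$ invertible, which is possible because the set is open. For $\theta>0$ put
\[
H=(1+\theta)(A^{-D-1})'QA^{-D-1},\qquad R=\theta H,\qquad M=H-\tfrac{\theta}{1+\theta}A'HA .
\]
Let $x_1$, $r_t$ and $\nu_t$ have covariances $\Pi=(1+\theta)W$, $\theta\Pi$ and $\Pi-\theta AWA'$, respectively. All of these matrices are positive definite when $\theta$ is small.

The filter starts in steady state, with prediction covariance $\Pi$ and filtering covariance $\theta W$. Let $p_t=\sum_{j<t}A^{t-1-j}u_j$, which both agents know. Then $s_t=\check x_t-p_t$ does not depend on the policy and follows (\ref{source}) with $\Sigma=W$. The sensor's information at time $t$ is equivalent to $s_{[1,t]}$, and sending $\check x_t$ is equivalent to sending $s_t$.

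Writing $|v|_H^2=v'Hv$, we have
\[
x'Mx+u'Ru+|Ax+u|_H^2=|x|_H^2+(1+\theta)\Big|u+\frac{Ax}{1+\theta}\Big|_H^2 .
\]
Hence (\ref{lqgcost}) equals a policy-independent constant plus
\begin{equation}\label{squares}
E\sum_{t=1}^T\Big((1+\theta)\Big|u_t+\frac{Ax_t}{1+\theta}\Big|_H^2+c\,\delta_t\Big).
\end{equation}
To a receiver for $\{s_t\}$ with outputs $\hat s_t$, associate the controller
\[
u_t=-\frac{A(A^D\hat s_{t-D}+p_t)}{1+\theta},\qquad s_0=\hat s_0=0 .
\]
The linear receiver gives the standard controller. For any receiver,
\[
u_t+\frac{Ax_t}{1+\theta}=\frac{A}{1+\theta}\Big(A^D(s_{t-D}-\hat s_{t-D})+(s_t-A^Ds_{t-D})+(x_t-\check x_t)\Big).
\]
The last two terms in the parentheses are centered, independent of $s_{[1,t-D]}$, and unaffected by the policy. Thus (\ref{squares}) is a constant plus
\[
E\Big[\sum_{t=1}^{T-D}q(s_t-\hat s_t)+\sum_{t=1}^Tc\,\delta_t\Big].
\]
Transmissions after time $T-D$ have no benefit. Omitting them leaves the criterion $J_{T-D}$, and Theorem \ref{thmMain} ii) applies. \fin

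\section{Conclusion}

For Gauss--Markov sources of any dimension above one, symmetric scheduling with the linear receiver can be strictly suboptimal, in estimation and in LQG control. In the estimation problem the loss is never more than a factor of two.

The improvement in our example is very small, and its parameters are widely separated in scale. We have not determined the supremum of $J^\lin/J^*$ over all sources; our results place it in $(1,2]$. It would also be useful to characterize the triples $(A,W,Q)$ for which the linear receiver is optimal at every price.

\appendix

\subsection{Proof of Lemma \ref{lemG}}

The law of $q(Aw_1+w_2)$ is weakly continuous in $(A,W,Q)$, and $[0,4]$ is closed. So $\rho$ is upper semicontinuous and $\{\rho<1/3\}$ is relatively open. Let $\chi=1_{\{q\leq4\}}$. By (\ref{anderson}), $P^2\chi\leq\rho$ everywhere.

If $0\leq f\leq\tilde f\leq3$, then $\T f$ and $\T\tilde f$ vanish where $q>4$, and
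\begin{equation}\label{contract}
0\leq\T\tilde f-\T f\leq\chi\,P(\tilde f-f).
\end{equation}
We have $G_0=0$ and $G_1\leq1$. If $G_0,\dots,G_{j+1}\leq3$, then $G_j\leq3\chi$, and
\[
G_{j+2}\leq2+P^2G_j\leq2+3\rho\leq3 .
\]
By induction $G\leq3\chi$, and monotone convergence gives $G=\T G$. Applying (\ref{contract}) $j$ times to $0\leq G-G_0\leq3\chi$ proves (\ref{tail}).

Conditioning at every second step bounds the right side of (\ref{tail}) by $3\cdot3^{-\lfloor j/2\rfloor}$. So $G_j\to G$ uniformly in $e$ and in the parameters. Write $w$ as $W^{1/2}$ times a standard normal vector. Induction and bounded convergence show that $G_j$ and $G^{N,b}$ are bounded and jointly continuous in $(e,A,W,Q)$. The same then holds for $G$, and the continuity of $\Delta$ and $c_0$ follows. \fin

\subsection{Proof of Proposition \ref{propCompare}}

With the linear receiver and any scheduler,
\begin{equation}\label{verify}
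C_t\geq1-G(e_t)+\beta E[G(e_{t+1})\,|\,x_{[1,t]}].
\end{equation}
Indeed, by (\ref{error}), this reads $G\geq1-q+\beta PG$ when $\delta_t=0$, and $G\geq0$ when $\delta_t=1$. Equality holds for the scheduler that transmits exactly when $G(e_t)=0$. We call this scheduler, with the linear receiver, the {\em reference policy}.

i) Multiplying (\ref{verify}) by $\beta^{t-1}$ and summing shows that the reference policy attains
\[
J^\lin_\beta=\frac1{1-\beta}-E[G(x_1)].
\]
Its cost-to-go at the start of a cycle is $(1-\beta)^{-1}-E[G(w)]$. At a transmission, with the price included, its cost-to-go is therefore
\[
c_0+\beta\Big(\frac1{1-\beta}-E[G(w)]\Big)=\frac1{1-\beta}.
\]
It follows that one $(N,b)$-cycle, followed by the reference policy, costs
\[
E\Big[\sum_{j<\tau}\beta^{j-1}q(\xi_j-b_j)+\frac{\beta^{\tau-1}}{1-\beta}\Big]=\frac1{1-\beta}-E[G^{N,b}(w)],
\]
which is smaller by $\Delta$. Use this cycle just after the first transmission of the reference policy. Since $G\leq3\chi$ and $P^2\chi\leq\rho$, that transmission occurs by time $3$ with probability at least $2/3$. The saving is at least $\frac23\beta^3\Delta$.

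ii) Summing (\ref{verify}) with $\beta=1$ gives $J_T^\lin\geq T-3$. Now consider the policy that transmits at time $1$ and then repeats the $(N,b)$-cycle. Its cycles are i.i.d., have length $\tau\leq N+1$, and have expected cost
\[
c_0+(E[\tau]-1)-E[G^{N,b}(w)]=E[\tau]-\Delta .
\]
Let $K$ be the number of cycles needed to cover the times $2,\dots,T$. Then $K\geq(T-1)/(N+1)$, and these cycles have total length at most $T+N$. Wald's identity gives
\[
J_T\leq c_0+E[K]\,(E[\tau]-\Delta)\leq c_0+T+N-\frac{\Delta(T-1)}{N+1}.
\]
\fin

\subsection{Proof of Proposition \ref{propExample}}

Let $\varphi$ be the standard normal density. For the source (\ref{example}),
\begin{equation}\label{kernel}
Pf(\ell,y)=\frac1\sigma\int f(y,y')\,\varphi\Big(\frac{y'}\sigma-m(\ell-\kappa y)\Big)\,dy' .
\end{equation}
In steps (i) and (ii) we fix $N\geq4$ and $m>0$ and let $\sigma\to\infty$. Steps (iii) and (iv) show how to choose $N$ and $m$.

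\medskip\noindent{\bf Step (i): Ages beyond $N$.}
We have $\xi_j=(v_j,v_{j+1})$ with $v_1=0$. Each of $v_2,v_3,\dots$ is conditionally normal with variance $\sigma^2$ given its predecessors. It therefore lies in $[-2,2]$ with conditional probability at most $4\varphi(0)/\sigma<2/\sigma$. In the same way $\rho<2/\sigma$, so $\rho<1/3$ for $\sigma\geq6$. By (\ref{tail}),
\begin{equation}\label{truncate}
0\leq E[G(w)]-E[G_N(w)]\leq3(2/\sigma)^N .
\end{equation}
Moreover, $PG_1(\ell,y)=k(y)$ and $G\leq G_1+PG$. Hence, for all $j\geq1$,
\begin{equation}\label{lookahead}
k(y)\leq PG_j(\ell,y)\leq k(y)+P^2G(\ell,y)\leq k(y)+6/\sigma .
\end{equation}

\medskip\noindent{\bf Step (ii): The contribution of age $N$.}
Let $\alpha\in\{0,a\}$ and $b(\alpha)=(\sigma m\alpha,0)$. Note that $G^{N,b(0)}=G_N$ and $b(a)=b$. Define the nonnegative functions
\[
F_j=\T^{j-1}\T_{b(\alpha)}0-G_{j-1},\qquad 2\leq j\leq N .
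\]
Then $PF_N(0,0)=E[G^{N,b(\alpha)}(w)]-E[G_{N-1}(w)]$.

Direct computation gives $F_2(\ell,y)=d(\ell,y-\sigma m\alpha)$, where
\[
d(\ell,u)=\big(1-\ell^2+\beta k(u)\big)_+-(1-\ell^2)_+ .
\]
The function $d$ takes values in $[0,1]$ and vanishes for $|u|\geq1$. Using $\int(t-u^2)_+\,du=\frac43t_+^{3/2}$, we obtain
\[
\int d(y,u)\,du=\frac{4\beta}3\,\omega(y),\qquad
\omega(y)=\min\Big\{1,\ \Big(1-\frac{y^2-1}\beta\Big)_+^{3/2}\Big\}.
\]
Define
\begin{align*}
h_2(\ell,y)&=\tfrac{4\beta}3\,\omega(y)\,\varphi\big(m(\ell-\kappa y-\alpha)\big),\\
h_{j+1}(\ell,y)&=\beta\,\varphi\big(m(\ell-\kappa y)\big)\int1_S(y,y')\,h_j(y,y')\,dy' ,
\end{align*}
with $S$ as in (\ref{setS}). We claim that, for $2\leq j\leq N$, the function $\sigma^{j-1}PF_j$ is bounded uniformly in $\sigma$, vanishes for $y^2\geq N$, and satisfies
\begin{equation}\label{claim}
\lim_{\sigma\to\infty}\sigma^{j-1}PF_j(\ell,y)=h_j(\ell,y)\qquad\text{whenever }|y|\neq1 .
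\end{equation}
The vanishing follows from (\ref{kernel}) and $F_j(\ell,y)\leq(j-\ell^2)_+$. For $j=2$, the other two assertions follow from
\[
\sigma PF_2(\ell,y)=\int d(y,u)\,\varphi\Big(\frac u\sigma-m(\ell-\kappa y-\alpha)\Big)\,du .
\]
Assume the claim for some $j<N$. With $Z_j=1-\ell^2+\beta PG_{j-1}$, we have
\[
F_{j+1}=(Z_j+\beta PF_j)_+-(Z_j)_+\leq PF_j .
\]
By (\ref{lookahead}), $Z_j\to1-\ell^2+\beta k(y)$. By the inductive bound, $PF_j\to0$. Therefore $\sigma^{j-1}F_{j+1}\to\beta1_Sh_j$ at every point with $|y|\neq1$ and $\ell^2\neq1+\beta k(y)$. For a fixed first coordinate of modulus different from $1$, this excludes only finitely many values of the second coordinate. The functions $\sigma^{j-1}F_{j+1}$ are uniformly bounded and vanish for $y^2\geq N$. Bounded convergence in (\ref{kernel}) now proves the claim for $j+1$.

We next write $h_N(0,0)$ as an expectation. Let $\zeta_1,\dots,\zeta_{N-2}$ be independent standard normal variables, and set
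\[
V_1=0,\qquad V_{t+1}=\frac{V_t+\zeta_t/m}\kappa\quad(1\leq t\leq N-3),\qquad
L=V_{N-2},\qquad Y_\alpha=\frac{L-\alpha+\zeta_{N-2}/m}\kappa .
\]
The transition density of $\{V_t\}$ from $\ell$ to $y$ is $m\kappa\,\varphi(m(\ell-\kappa y))$. The density of $Y_\alpha$ given $L=\ell$ is $m\kappa\,\varphi(m(\ell-\kappa y-\alpha))$. Expanding the recursion for $h_j$ gives $h_N(0,0)=B\,\Lambda(\alpha)$, where
\[
B=\frac{4\beta^{N-1}\varphi(0)}{3(m\kappa)^{N-2}},\qquad
\Lambda(\alpha)=E\Big[\omega(Y_\alpha)\,1_S(L,Y_\alpha)\prod_{t=1}^{N-3}1_S(V_t,V_{t+1})\Big].
\]
Apply (\ref{claim}) at $(0,0)$ for both values of $\alpha$, subtract, and use (\ref{truncate}). This yields
\begin{equation}\label{limit}
\lim_{\sigma\to\infty}\sigma^{N-1}\Delta=B\,\big(\Lambda(a)-\Lambda(0)\big).
\end{equation}
It suffices to find $N$ and $m$ with $\Lambda(a)>\Lambda(0)$.

\medskip\noindent{\bf Step (iii): Comparison of two chords.}
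If $|\ell|>1$, then $k(\ell/\kappa)=0$, so $(\ell,\ell/\kappa)$ lies outside the closure $\bar S$ of $S$. Thus the central line meets $\bar S$ only over $|\ell|\leq1$.

For the shifted line, let $I=(-1,1+\beta\epsilon)$ and $y(\ell)=(\ell-a)/\kappa$. We show that
\begin{equation}\label{chord}
\kappa|\ell|<1\ \text{ and }\ (\ell,y(\ell))\in S\ \text{ for all }\ell\in I,\qquad\text{and}\qquad
\int_I\omega(y(\ell))\,d\ell>2 .
\end{equation}
Recall from (\ref{constants}) that $\epsilon\leq1/100$. The first assertion holds because $(1-\epsilon)(1+\epsilon)<1$. The second is clear for $|\ell|<1$. For $1\leq\ell<1+\beta\epsilon$ we have $0<y(\ell)\leq1-2\epsilon$, so $k(y(\ell))\geq3\epsilon$, whereas $\ell^2<1+3\beta\epsilon$.

For the integral, note that $|y(\ell)|\leq1$, and hence $\omega(y(\ell))=1$, for all $\ell\in I$ with $\ell\geq-1+5\epsilon$. On the remaining interval, of length $5\epsilon$,
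\[
y(\ell)^2-1\leq\frac{(1+4\epsilon)^2}{(1-\epsilon)^2}-1\leq11\epsilon ,
\]
so $\omega(y(\ell))\geq1-17\epsilon/\beta$ there. Consequently
\[
\int_I\omega(y(\ell))\,d\ell\geq2+\beta\epsilon-\frac{85\epsilon^2}\beta=2+0.15\,\beta\epsilon ,
\]
which proves (\ref{chord}).

Let $L_s\sim{\cal N}(0,s^2)$. As $s\to\infty$, its density multiplied by $s\sqrt{2\pi}$ tends to $1$ uniformly on $[-2,2]$. We may therefore fix $s$ such that
\begin{equation}\label{choices}
E\big[\omega(y(L_s))\,1_I(L_s)\big]>\Pr(|L_s|\leq1).
\end{equation}

\medskip\noindent{\bf Step (iv): Choice of $N$ and $m$.}
Take
\[
m=m_N=\frac1s\Big(\sum_{j=1}^{N-3}\kappa^{-2j}\Big)^{1/2},
\]
so that $L\sim{\cal N}(0,s^2)$ for every $N$. Since $V_t=\kappa V_{t+1}-\zeta_t/m$,
\[
R_N:=\max_{1\leq t\leq N-3}\big|V_t-\kappa^{N-2-t}L\big|\leq\frac1{m_N}\sum_{t=1}^{N-3}|\zeta_t| .
\]
As $m_N$ grows exponentially in $N$, the triple $(L,Y_\alpha,R_N)$ converges in law to $(L_s,(L_s-\alpha)/\kappa,0)$.

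If $\kappa|L|+R_N<1$, then $|V_t|<1$ for all $t\leq N-3$, and so $(V_t,V_{t+1})\in S$ for these $t$. Thus
\[
\Lambda(a)\geq E\big[\omega(Y_a)\,1_S(L,Y_a)\,1_{\{\kappa|L|+R_N<1\}}\big],\qquad
\Lambda(0)\leq\Pr\big((L,Y_0)\in\bar S\big).
\]
The first integrand is a bounded lower semicontinuous function of $(L,Y_a,R_N)$, and $\bar S$ is closed. The portmanteau theorem, step (iii) and (\ref{choices}) give
\[
\liminf_{N\to\infty}\Lambda(a)\geq E\big[\omega(y(L_s))\,1_I(L_s)\big]>\Pr(|L_s|\leq1)\geq\limsup_{N\to\infty}\Lambda(0).
\]
Fix $N$, and with it $m=m_N$, such that $\Lambda(a)>\Lambda(0)$. By (\ref{limit}), $\Delta>0$ for all large $\sigma$. \fin

\subsection{Proof of Theorem \ref{thmTwo}}

Fix $T$. Let ${\cal F}_s$ be generated by $x_{[1,s]}$, with ${\cal F}_0$ trivial, and let $q_t$ be the quadratic form in force at time $t$. For $0\leq s<t\leq T$ put
\[
e_{s,t}=x_t-E[x_t\,|\,{\cal F}_s],\qquad D_{s,t}=\sum_{j=s+1}^tq_j(e_{s,j}).
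\]
If the last transmission before $t$ was at time $s$, then $e_t=e_{s,t}$. The vector $(e_{s,t})_{t>s}$ is centered Gaussian and independent of ${\cal F}_s$. By (\ref{anderson}), for any ${\cal F}_s$-measurable vectors $b_j$ and any $u>0$,
\begin{equation}\label{dominate}
\Pr\Big(\sum_{j=s+1}^tq_j(e_{s,j}+b_j)\geq u\ \Big|\ {\cal F}_s\Big)\geq\Pr(D_{s,t}\geq u).
\end{equation}
Let $\tau_s$ be the first $t\in\{s+1,\dots,T\}$ with $D_{s,t}\geq c$, and let $\tau_s=T+1$ if there is none. Define, backward in time,
\[
f(T+1)=f(T)=0,\qquad f(s)=E\big[\min(c,D_{s,T})+f(\tau_s)\big],\quad s<T .
\]

\medskip\noindent{\bf Step (i): The accumulating scheduler costs at most $2f(0)$.}
Consider the cycle that starts after time $s$. If $\tau_s\leq T$, its estimation cost is below $c$ and it pays $c$ for the transmission. Otherwise its cost up to time $T$ is $D_{s,T}<c$. In both cases the cost is at most $2\min(c,D_{s,T})$. The claim follows by backward induction.

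\medskip\noindent{\bf Step (ii): $f$ is nonincreasing.}
Clearly $f(T-1)\geq f(T)$. Let $s\leq T-2$, and suppose that $f$ is nonincreasing on $\{s+1,\dots,T+1\}$. For $j\geq s+2$, the difference $e_{s,j}-e_{s+1,j}$ is ${\cal F}_{s+1}$-measurable. By (\ref{dominate}), $D_{s,t}$ stochastically dominates $D_{s+1,t}$ for each $t\geq s+2$. Since $\{\tau_s\leq t\}=\{D_{s,t}\geq c\}$, the time $\tau_s$ is stochastically smaller than $\tau_{s+1}$. Comparing the two terms in the definition of $f$ separately gives $f(s)\geq f(s+1)$.

\medskip\noindent{\bf Step (iii): Every policy costs at least $f(0)$.}
Fix a policy and let $C_{s,t}=\sum_{j=s+1}^tC_j$, with empty sums equal to zero. We prove by backward induction that
\[
E[C_{s,T}\,|\,{\cal F}_s]\geq f(s).
\]
This is trivial for $s=T$. Let $s<T$. For $j>s$, let $\tilde x_j$ be the estimate that the receiver would produce if $z_{s+1},\dots,z_j$ were all blank. Then $b_j=E[x_j\,|\,{\cal F}_s]-\tilde x_j$ is ${\cal F}_s$-measurable. Either a transmission occurs in $\{s+1,\dots,t\}$, in which case $C_{s,t}\geq c$, or
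\[
C_{s,t}=\sum_{j=s+1}^tq_j(e_{s,j}+b_j).
\]
Hence (\ref{dominate}) implies
\begin{equation}\label{anypolicy}
\Pr(C_{s,t}\geq u\,|\,{\cal F}_s)\geq\Pr(D_{s,t}\geq u),\qquad0<u\leq c .
\end{equation}
Let $\tau'$ be the first $t\in\{s+1,\dots,T\}$ with $C_{s,t}\geq c$, or $T+1$ if there is none. This is a stopping time, and $C_{s,T}\geq\min(c,C_{s,T})+C_{\tau',T}$. The induction hypothesis gives
\[
E[C_{s,T}\,|\,{\cal F}_s]\geq E\big[\min(c,C_{s,T})+f(\tau')\,\big|\,{\cal F}_s\big].
\]
By (\ref{anypolicy}), conditionally on ${\cal F}_s$, the variable $\min(c,C_{s,T})$ stochastically dominates $\min(c,D_{s,T})$, and $\tau'$ is stochastically smaller than $\tau_s$. By step (ii), the right side is at least $f(s)$.

\medskip
Steps (i) and (iii) show that, for every $T$, the cost $J_T$ of the accumulating scheduler is at most twice that of any policy. The scheduler does not depend on $T$. Dividing by $T$ and taking upper limits gives the bound for the average cost. The identity $J_\beta=(1-\beta)\sum_{T\geq1}\beta^{T-1}J_T$ gives the bound for the discounted cost. \fin

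\end{document}
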